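\documentclass[a4paper,11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A contraction argument for spatially-adaptive sensing%
\thanks{\emph{Mathematics subject classification.} 62G08 (primary);
62L05, 62G20 (secondary). \emph{Keywords.} Adaptive sensing,
nonparametric regression, wavelet thresholding, detectable functions.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

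\begin{abstract}
  Bull (2013) showed that a sequential choice of design points can
  improve uniform rates of estimation for sparse, detectable regression
  functions. We give a short proof of this theorem, for the same
  algorithm and with the same logarithmic factors. The proof rests on
  one inequality: until it reaches the desired rate, a weighted error
  contracts at every stage of sampling. We also make explicit a
  condition at the endpoints of the estimation interval, which the
  original proof uses, and show that in one range of parameters the
  stated logarithmic factor can fail without it.
\end{abstract}

\section{Introduction}

When data are collected one at a time, early observations can be used to
decide where later ones are made. Such \emph{adaptive sensing} is known
to help in sparse recovery \citep{hcn} and in classification \citep{cn}.
Here we will be concerned with regression, observing
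\[Y_n \coloneqq f(x_n)+\varepsilon_n,\]
where \(f:[0,1]\to\R\) is unknown, the \(\varepsilon_n\) are independent
\(N(0,\sigma^2),\) and \(x_n\) may depend on \(Y_1,\dots,Y_{n-1}.\)
Sequential designs for regression have been studied for functions with
jumps \citep{hm,cwn}, for convex functions \citep{sjsg}, and for
tree-based estimators \citep{gtz}.

\citet{bull} obtained improved rates for a broad family of functions:
those which are \emph{sparse}, having few large wavelet coefficients, and
\emph{detectable}, each large coefficient lying beneath a large one at a
coarser level. His algorithm thresholds the empirical coefficients, and
samples more densely beneath those which survive. The only proof of his
main theorem that we know of is the original. It fixes a critical level,
depending on \(n,\) and joins each finer coefficient to that level by a
chain of bounded length. An induction on the length of the chain, with
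constants enlarged at each step, then carries detection along it over
successive stages.

We will show that there is no need to follow this process, or to prove
that any particular coefficient is detected. Given a coefficient, we look
at just one of its ancestors, at the preceding stage. If the ancestor
survived thresholding, the algorithm has since sampled densely beneath
it, and our coefficient is estimated well. If it did not, then the
ancestor was itself an estimation error, and our coefficient is much
smaller than that error. A suitably normalised error \(X_n\) therefore
satisfies
\[X_{n_m}\le\max\bigl(C,\tfrac12X_{n_{m-1}}\bigr)\]
at the ends \(n_m\) of the stages, and so is eventually at most \(C.\)

This inequality replaces Lemmas 18 and 19 of \citet{bull}, in the
numbering of the arXiv version. We also control the design by a direct
count, rather than by comparison with a competing design. The other ideas
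in the upper bound are Bull's: drawing the noise in advance, bounding
ranks by a Besov norm, and the weights with which the levels are summed.
We prove everything we need about the algorithm.

One point in the original statement needs care. Its H\"older condition is
imposed on wavelets supported \emph{inside} an interval \(I,\) but is
applied in the proof to all wavelets \emph{meeting} \(I.\) With the latter
reading, we prove the theorem in full. With the former, we prove it as
stated outside one range of parameters. In that range we obtain an extra
power of \(\log(n),\) and show by example that the statement is false
without it.

We recall the algorithm in Section~\ref{sec:alg}, and state our results
in Section~\ref{sec:theory}. Proofs are in Appendix~\ref{sec:proofs},
where we also obtain Bull's matching lower bound from a two-point test.

\section{The adaptive-sensing algorithm}
\label{sec:alg}

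We begin by recalling Algorithm 1 of \citet{bull}, treating the estimator
first and the design second. Throughout, constants in \(\lesssim\) and
\(\asymp\) may depend on \(\sigma,\) the algorithm and the function class,
but not on \(f,\) on times, or on wavelet indices.

\subsection{The estimator}

Fix \(j_0\ge1,\) and an orthonormal wavelet basis \(\varphi_{j_0,k},\)
\(\psi_{j,k}\) of \(L^2([0,1]),\) \(j\ge j_0,\) \(0\le k<2^j,\) with \(N\)
vanishing moments. We write \(\mu=(j,k)\) and \(\mu'=(j',k')\) for indices,
and set \(\alpha_\mu\coloneqq\int f\varphi_\mu,\)
\(\beta_\mu\coloneqq\int f\psi_\mu.\) We will use the following standard
properties, which hold for the bases of \citet{cdv} and for the Haar
basis.
\begin{enumerate}
\item[(W1)] The functions \(\varphi_\mu,\psi_\mu\) are \(O(2^{j/2}),\) and
  vanish off \(S_\mu\coloneqq2^{-j}[k-L+1,k+L)\cap[0,1),\) for a fixed
  integer \(L.\) For \(i>j,\) they are combinations of those
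  \(\varphi_{i,l}\) with \(2^{-i}l\in S_\mu.\)
\item[(W2)] For some \(\eta>\frac12,\) they oscillate by
  \(O(2^{j/2-\eta(i-j)})\) on each \(S_{i,l},\) \(i>j.\) Also,
  \(\int\varphi_{i,l}=2^{-i/2}\) for all but a bounded number of \(l.\)
\end{enumerate}

The design \(\xi_n\coloneqq\{x_1,\dots,x_n\}\) will consist of distinct
dyadic points; let \(Y(x)\) be the observation at \(x.\) Let
\(\hat\alpha^i_{j_0,k}\) and \(\hat\beta^i_\mu,\) \(j<i,\) be the wavelet
coefficients of
\[\sum_{l=0}^{2^i-1}2^{-i/2}Y(2^{-i}l)\varphi_{i,l}.\]
By (W1), those with index \(\mu\) can be computed as soon as
\(S_\mu\cap2^{-i}\Z\subseteq\xi_n.\) At time \(n,\) let \(i_n(\mu)\) be the
largest such \(i>j,\) write \(\hat\alpha_{j_0,k},\hat\beta_\mu\) for the
corresponding estimates, and set
\[e_n(\mu)\coloneqq\sigma2^{-i_n(\mu)/2}\sqrt{2\log(n)}.\]

Fix \(\kappa>1,\) and integers \(J_n>j_0\) with
\(2^{J_n}\asymp n/\log(n).\) An index \(\mu\) with \(j<J_n\) is
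\emph{kept} at time \(n\) if \(\abs{\hat\beta_\mu}\ge\kappa e_n(\mu),\) and
is otherwise \emph{discarded}. The estimator is
\[\hat f_n\coloneqq\sum_k\hat\alpha_{j_0,k}\varphi_{j_0,k}
  +\sum_{\mu\text{ kept}}\hat\beta_\mu\psi_\mu.\]
Within each level, we order the kept indices by decreasing
\(\abs{\hat\beta_\mu},\) breaking ties arbitrarily, and let
\(R_n(\mu)\in\{1,\dots,2^j\}\) be the rank of \(\mu.\)

\subsection{The design}

Sampling proceeds in stages, ending at times \(n_0<n_1<\cdots,\) where
\(1<\inf n_m/n_{m-1}\le\sup n_m/n_{m-1}<\infty.\) The initial design is a
uniform dyadic grid of \(n_0\) points.

At stage \(m\ge1,\) divide \([0,1)\) into dyadic \emph{cells} \(Q\) of
length \(2^{-J_{n_m}}.\) For a fixed \(\lambda>0,\) the target density
\(p_m\) takes on \(Q\) the constant value
\begin{equation}
  \label{eq:target}
  p_m(Q)\coloneqq\max\left(\{\lambda\}\cup
  \left\{\frac{2^j}{R_{n_{m-1}}(\mu)J_{n_{m-1}}^2}:
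  \mu\text{ kept at time }n_{m-1},\ Q\subseteq S_\mu\right\}\right).
\end{equation}
(We omit a normalising constant, which has no effect on the design.) The
\emph{resolution} \(\nu(Q)\) is the largest \(2^i\) for which the current
design contains \(Q\cap2^{-i}\Z.\) The stage has two steps.
\begin{enumerate}
\item Add any missing points of \(2^{-J_{n_m}}\Z\cap[0,1).\) The \(n_m\)
  and \(J_n\) are chosen so that there is always room for this grid.
\item Choose a cell minimising \(\nu(Q)/p_m(Q),\) and \emph{refine} it, by
  adding its missing points on the grid of resolution \(2\nu(Q).\) Repeat,
  stopping as soon as the design has \(n_m\) points.
\end{enumerate}

\section{Theoretical results}
\label{sec:theory}

We next define the functions to be estimated, and then state the rates
achieved over them.

\subsection{Function classes}

Let \(p\in[1,\infty],\) \(r\in[\frac12+\frac1p,N),\)
\(s\in[r-\frac1p,N),\) \(t\in(0,1),\) \(M>0,\) and let
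\(I\subseteq[0,1]\) be an interval. We say that \(\mu\) \emph{meets}
\(I\) if \(S_\mu\cap I\ne\emptyset,\) and that \(\mu'\) is a \emph{parent}
of \(\mu\) if
\begin{equation}
  \label{eq:parent}
  \lfloor tj\rfloor\le j'<j,\qquad S_{\mu'}\supseteq S_\mu,\qquad
  \frac{2^{j'(s+\frac12)}\abs{\beta_{\mu'}}}{j'}\ge
  \frac{2^{j(s+\frac12)}\abs{\beta_\mu}}{j}.
\end{equation}

\begin{definition}[\citealp{bull}]
  The class \(\F\) consists of those \(f\in L^2([0,1])\) which are:
  \begin{enumerate}
  \item sparse,
    \(\|(\beta_{j,k})_k\|_{\ell^p}\le M2^{-j(r+\frac12-\frac1p)}\) for all
    \(j;\)
  \item locally H\"older, \(\abs{\beta_\mu}\le M2^{-j(s+\frac12)}\)
    whenever \(S_\mu\subseteq I;\) and
  \item detectable, every \(\mu\) meeting \(I\) with \(j\ge j_0/t\) having
    a parent.
  \end{enumerate}
  The first two bounds are also imposed on the \(\alpha_{j_0,k}.\)
\end{definition}

Sparsity implies that
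\begin{equation}
  \label{eq:half}
  \abs{\alpha_{j_0,k}}\le M,\qquad\abs{\beta_\mu}\le M2^{-j},
\end{equation}
so the wavelet series of \(f\) converges uniformly; we identify \(f\) with
its sum. Given any \(M'\ge M,\) let \(\F_0\) consist of those \(f\in\F\)
for which
\begin{equation}
  \label{eq:holder}
  \abs{\beta_\mu}\le M'2^{-j(s+\frac12)}\quad\text{whenever \(\mu\) meets \(I.\)}
\end{equation}
This adds a condition only at the endpoints of \(I,\) and \(\F_0=\F\) if
\(I=[0,1]\) or \(s=r-\frac1p.\)

\subsection{Rates of convergence}

Set \(u\coloneqq\max(r-s,0).\) Then \(pu\le1,\) where we take \(pu=0\) if
\(u=0,\) as is always the case for \(p=\infty.\) Define
\(\alpha(x)\coloneqq x/(2x+1),\)
\[r'\coloneqq s+tu,\qquad s'\coloneqq\frac{s}{1-ptu},\qquad
  \gamma\coloneqq2s+1-ptu,\]
and
\[\omega_n\coloneqq\log(n)^3/n,\qquad
  c_n\coloneqq\omega_n^{\alpha(\min(r',s'))}\log(n)^{1(r'=s')}.\]

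\begin{theorem}
  \label{thm:main}
  The algorithm of Section~\ref{sec:alg} satisfies
  \[\sup_{x\in I}\abs{\hat f_n(x)-f(x)}=O_p(c_n),\]
  uniformly over \(\F_0.\) The same holds uniformly over \(\F\) if
  \(r'\le s'.\) If \(r'>s',\) it holds uniformly over \(\F\) with \(c_n\)
  replaced by \(c_n\log(n)^\theta,\) where
  \(\theta\coloneqq(1-pr')/\gamma.\)
\end{theorem}

This is Theorem 9 of \citet{bull}, where the rate \(c_n\) is stated over
\(\F\) in all cases, and derived using \eqref{eq:holder}. The distinction
is confined to the endpoints. If \(I'\) is a closed interval in the
interior of \(I,\) every \(f\in\F\) satisfies \eqref{eq:holder} on \(I',\)
with a common \(M',\) so the rate on \(I'\) is always \(c_n.\) On \(I\)
itself, however, the factor \(\log(n)^\theta\) cannot in general be
reduced.

\begin{proposition}
  \label{prop:endpoint}
  Let \(N\ge2,\) \((p,r,s,t)=(1,\frac32,\frac34,\frac14),\) and
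  \(I=(\frac12,1],\) so that \(c_n=n^{-12/37}\log(n)^{36/37}\) and
  \(\theta=1/37.\) There are \(g_n\in\F\) such that, when \(f=g_n,\)
  \[\sup_{x\in I}\abs{\hat f_n(x)-f(x)}\gtrsim n^{-12/37}\log(n)\]
  with probability tending to one.
\end{proposition}

Up to logarithmic factors, no algorithm can improve on
Theorem~\ref{thm:main}. \citet[Theorem 10]{bull} proves this with
Assouad's lemma; we will see that two hypotheses are enough.

\begin{theorem}
  \label{thm:lower}
  Let \(I\) have positive length. If a sequential design and an estimator
  \(\tilde f_n\) satisfy \(\sup_I\abs{\tilde f_n-f}=O_p(\tilde c_n)\)
  uniformly over \(\F_0,\) then
  \(\tilde c_n\gtrsim n^{-\alpha(\min(r',s'))}.\)
\end{theorem}

\appendix

\section{Proofs}
\label{sec:proofs}

We first record two consequences of detectability, and then prove
Theorem~\ref{thm:main}. The negative results, which play no part in that
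proof, are left to the end.

\subsection{Results on detectability}

A parent may be only one level coarser than its child. At the cost of a
constant, we can ask for a gap of any fixed size.

\begin{lemma}
  \label{lem:ancestor}
  Let \(f\in\F,\) and let \(\mu\) meet \(I.\) Then
  \(\abs{\beta_\mu}\lesssim j2^{-j(s+\frac12)}.\) If \(K\ge1\) is an
  integer and \(tj\ge j_0+2K,\) there is also an index \(\mu'\) with
  \(S_{\mu'}\supseteq S_\mu,\)
  \begin{equation}
    \label{eq:ancestor}
    tj-K\le j'\le j-K,\qquad
    2^{j'(s+\frac12)}\abs{\beta_{\mu'}}\ge\tfrac t2\,2^{j(s+\frac12)}\abs{\beta_\mu}.
  \end{equation}
\end{lemma}

\begin{proof}
  Pass repeatedly to a parent. The supports grow, so continue to meet
  \(I,\) and the ratio in \eqref{eq:parent} never decreases. We end at a
  level below \(j_0/t,\) where the ratio is bounded by \eqref{eq:half};
  this gives the first claim. For the second, stop at the first level
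  \(j'\le j-K.\) Then \(j'\ge\lfloor t(j-K+1)\rfloor\ge tj-K\ge tj/2.\)
\end{proof}

\subsection{Constructive results}

Given a time \(n,\) define \(m\) by \(n_m\le n<n_{m+1},\) and let
\(n^-\coloneqq n_{m-1}\) be the time at which \(p_m\) was chosen. Note that
\(n^-\asymp n.\) We start by showing that the design is as dense as its
target.

\begin{lemma}
  \label{lem:design}
  For \(n\) large and \(j<J_n,\) whatever the observations,
  \[e_n(\mu)^2\lesssim\frac{\log(n)}{n\inf_{S_\mu}p_m}\lesssim\frac{\log(n)}n.\]
\end{lemma}

\begin{proof}
  Bounding the maximum in \eqref{eq:target} by a sum,
  \[\int p_m\le\lambda+\frac{2L}{J_{n^-}^2}\sum_{j<J_{n^-}}\sum_{R=1}^{2^j}\frac1R\lesssim1.\]
  Let \(\rho\) be the value of \(\min_Q\nu(Q)/p_m(Q)\) at the end of stage
  \(m.\) This minimum never decreases during the stage, so a cell is
  refined only when \(\nu(Q)\le\rho p_m(Q).\) As dyadic grids are nested,
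  refinement adds at most \(2\rho p_m(Q)\abs Q\) points to \(Q\) in total.
  Hence
  \[n_m-n_{m-1}-2^{J_{n_m}}\le2\rho\int p_m,\]
  and \(\rho\gtrsim n.\) Every cell meeting \(S_\mu\) thus has resolution
  \(\gtrsim n\inf_{S_\mu}p_m\ge\lambda n.\) For \(n\) large these
  resolutions exceed \(2^{J_n},\) so \(i_n(\mu)\) is defined, and
  \(2^{i_n(\mu)}\) is at least the smallest of them.
\end{proof}

We next control the noise. Set \(\kappa_0\coloneqq(1+\kappa)/2,\) and for
\(n_*\) large, let \(E(n_*)\) be the event that
\[\abs{\hat\alpha_{j_0,k}-\alpha_{j_0,k}}\le\kappa_0e_n(j_0,k),\qquad
  \abs{\hat\beta_\mu-\beta_\mu}\le\kappa_0e_n(\mu),\]
at all times \(n\ge n_*,\) for all \(k\) and all \(j<J_n.\)

\begin{lemma}
  \label{lem:noise}
  As \(n_*\to\infty,\) \(\P(E(n_*))\to1\) uniformly over \(\F.\)
\end{lemma}

\begin{proof}
  No point is sampled twice, so we may draw independent noise at every
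  dyadic point in advance; all the \(\hat\beta^i_\mu\) are then defined.
  By \eqref{eq:half} and (W2), \(f\) is bounded, and its oscillation on
  \(S_{i,l}\) is
  \(\lesssim\sum_j2^{-j/2}\min(1,2^{-\eta(i-j)})\lesssim2^{-i/2}.\) Thus
  \[\sum_l\bigl(f(2^{-i}l)-2^{i/2}\alpha_{i,l}\bigr)^2\lesssim1,\]
  since a bounded number of terms are \(O(1),\) and the rest
  \(O(2^{-i}).\) The wavelet transform is orthogonal, so each
  \(Z\coloneqq2^{i/2}(\hat\beta^i_\mu-\beta_\mu)/\sigma\) is normal, with
  variance one and mean \(O(1).\) The same is true for the scaling
  coefficients, and in either case
  \[\P\bigl(\abs Z>\kappa_0\sqrt{2\log(n_m)}\bigr)\le
    n_m^{-\kappa_0^2+o(1)}\lesssim n_m^{-\kappa_0}.\]
  At times \(n\in[n_m,n_{m+1}),\) we use only pairs \((i,\mu)\) with
  \(2^j\lesssim n_m/\log(n_m)\) and \(1<2^{i-j}\le n_{m+1}.\) There are
  \(O(n_m)\) such pairs, so a union bound over pairs and stages gives
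  \(\P(E(n_*)^c)\lesssim n_*^{1-\kappa_0}.\)
\end{proof}

For the rest of this subsection we work on \(E(n_*),\) at times
\(n\ge n_*.\) Let \(d_n(\mu)\coloneqq\abs{\int(\hat f_n-f)\psi_\mu}\) be
the error in coefficient \(\mu,\) \(j<J_n.\) If \(\mu\) is kept, then
\(d_n(\mu)\le\kappa_0e_n(\mu)\le(\kappa_0/\kappa)\abs{\hat\beta_\mu},\) so
\begin{equation}
  \label{eq:kept}
  \abs{\beta_\mu}\asymp\abs{\hat\beta_\mu}\gtrsim e_n(\mu).
\end{equation}
If it is discarded, then \(d_n(\mu)=\abs{\beta_\mu}\le2\kappa e_n(\mu).\)
We thus have the usual bound for thresholding \citep[compare][]{dj},
\begin{equation}
  \label{eq:oracle}
  d_n(\mu)\lesssim\min\bigl(\abs{\beta_\mu},e_n(\mu)\bigr).
\end{equation}

We now come to the main step. When \(u>0,\) so that \(p<\infty,\) define
\[v\coloneqq\frac{p(r'+\frac12)}{p+2},\qquad
  \delta_n\coloneqq\omega_n^{1/(p+2)},\qquad
  X_n\coloneqq\max_{\mu\text{ meets }I,\ j<J_n}\frac{2^{jv}d_n(\mu)}{\delta_n},\]
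and note that \(s+\frac12-v=\gamma/(p+2)>0.\)

\begin{lemma}
  \label{lem:contract}
  Let \(u>0.\) There is a constant \(C,\) not depending on \(f\in\F\) or
  \(n_*,\) such that on \(E(n_*),\)
  \[X_n\le\max\bigl(C,\tfrac12X_{n^-}\bigr)\quad\text{whenever }n^-\ge n_*.\]
\end{lemma}

\begin{proof}
  Let \(K\) be a large integer, and write \(\lesssim_K\) when constants
  may depend on it. Take \(\mu\) meeting \(I,\) with \(j<J_n.\) If
  \(tj<j_0+2K,\) then
  \(2^{jv}d_n(\mu)\lesssim_Ke_n(\mu)\lesssim\delta_n,\) by
  \eqref{eq:oracle} and Lemma~\ref{lem:design}. Otherwise, take \(\mu'\)
  from Lemma~\ref{lem:ancestor}. For \(K\) large,
  \(j'<J_n-K\le\min(J_{n^-},J_{n_m}),\) so \(S_{\mu'}\) is a union of cells
  of stage \(m,\) and one of the following holds.

  \emph{The index \(\mu'\) was discarded at time \(n^-.\)} Then
  \(\abs{\beta_{\mu'}}=d_{n^-}(\mu').\) By \eqref{eq:oracle} and
  \eqref{eq:ancestor}, and as \(\delta_{n^-}\asymp\delta_n,\)
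  \[2^{jv}d_n(\mu)\lesssim2^{jv}\abs{\beta_\mu}
    \lesssim2^{-K\gamma/(p+2)}2^{j'v}\abs{\beta_{\mu'}}
    \lesssim2^{-K\gamma/(p+2)}X_{n^-}\delta_n.\]
  These constants do not depend on \(K,\) so we may fix \(K\) large enough
  that \(2^{jv}d_n(\mu)\le\frac12X_{n^-}\delta_n.\)

  \emph{The index \(\mu'\) was kept at time \(n^-.\)} By \eqref{eq:kept},
  every index ranked ahead of it has true coefficient of size
  \(\gtrsim\abs{\beta_{\mu'}}.\) Sparsity then gives
  \[R_{n^-}(\mu')\abs{\beta_{\mu'}}^p\lesssim2^{j'-j'p(r+\frac12)}.\]
  Hence on \(S_{\mu'},\) by \eqref{eq:target}, \eqref{eq:ancestor} and
  \(r=s+u,\)
  \[\log(n)^2p_m\gtrsim\bigl(2^{j'(r+\frac12)}\abs{\beta_{\mu'}}\bigr)^p
    \gtrsim_K\bigl(2^{j(r'+\frac12)}\abs{\beta_\mu}\bigr)^p
    =2^{jv(p+2)}\abs{\beta_\mu}^p.\]
  As \(S_\mu\subseteq S_{\mu'},\) \eqref{eq:oracle} and
  Lemma~\ref{lem:design} yield
  \[d_n(\mu)^{p+2}\lesssim e_n(\mu)^2\abs{\beta_\mu}^p
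    \lesssim_K2^{-jv(p+2)}\omega_n,\]
  that is, \(2^{jv}d_n(\mu)\lesssim_K\delta_n.\)
\end{proof}

It remains only to sum the errors over levels.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:noise}, it suffices to bound the error on \(E(n_*),\)
  for \(n\) large in terms of \(n_*.\) If \(u>0,\) then \eqref{eq:oracle}
  and Lemma~\ref{lem:ancestor} give the crude bound
  \(\delta_nX_n\lesssim\sup_jj2^{-j\gamma/(p+2)}\lesssim1.\) Iterate
  Lemma~\ref{lem:contract} back to the first \(n_m\ge n_*,\) and apply the
  crude bound there. We find that \(X_n\le C\) for all \(n\) beyond a time
  which depends on \(n_*,\) but not on \(f.\)

  Let \(\Delta_j\) be the maximum of \(2^{j/2}d_n(\mu)\) over indices at
  level \(j\) meeting \(I.\) The supports at each level have bounded
  overlap, so
  \[\sup_I\abs{\hat f_n-f}\lesssim\omega_n^{1/2}+\sum_{j_0\le j<J_n}\Delta_j.\]
  Here the first term, which is \(O(c_n),\) covers the scaling
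  coefficients, by Lemma~\ref{lem:design}, and the levels \(j\ge J_n,\) by
  \eqref{eq:half}.

  Set \(H\coloneqq1\) for the class \(\F_0,\) and \(H\coloneqq\log(n)\) for
  \(\F.\) Then
  \[\Delta_j\lesssim\min\Bigl((\omega_n2^j)^{1/2},\
    (\omega_n2^{j(1-pr')})^{1/(p+2)},\ H2^{-js}\Bigr).\]
  The second bound is \(X_n\le C,\) and is omitted if \(u=0.\) The others
  follow from \eqref{eq:oracle}, using Lemma~\ref{lem:design} for the
  first, and \eqref{eq:holder} or Lemma~\ref{lem:ancestor} for the third.

  The minimum of an increasing and a decreasing geometric sequence sums to
  at most a constant times their value where they cross. Since
  \(s'-r'=tu(pr'-1)/(1-ptu),\) the possibilities are as follows.
  \begin{enumerate}
  \item If \(u=0,\) then \(r'=s'=s,\) and the first and third bounds give
    \(\sum\Delta_j\lesssim H\omega_n^{\alpha(s)}\le c_n.\)
  \item If \(u>0\) and \(pr'>1,\) then \(r'<s'.\) The first two bounds
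    cross at \(2^j=\omega_n^{-1/(2r'+1)},\) with value
    \(\omega_n^{\alpha(r')}=c_n.\)
  \item If \(u>0\) and \(pr'=1,\) then \(r'=s'.\) The second bound equals
    \(\omega_n^{\alpha(r')}\) at each of \(O(\log(n))\) levels, for a total
    of \(O(c_n).\)
  \item If \(u>0\) and \(pr'<1,\) then \(r'>s'.\) The last two bounds cross
    at \(2^{j\gamma}=H^{p+2}/\omega_n,\) with value
    \(H^\theta\omega_n^{s/\gamma}=H^\theta c_n.\)\qedhere
  \end{enumerate}
\end{proof}

\subsection{Negative results}

For \(j\ge j_0/t,\) define \(\pi(j,k)\coloneqq(j',\lfloor2^{j'-j}k\rfloor),\)
where \(j'\coloneqq\lfloor tj\rfloor.\) Then
\(S_{\pi(\mu)}\supseteq S_\mu,\) so \(\pi(\mu)\) is a parent of \(\mu\)
whenever the last inequality in \eqref{eq:parent} holds, and in particular
whenever \(\beta_\mu=0.\) We call \(\pi(\mu),\pi^2(\mu),\dots,\) as far as
they are defined, the \emph{images} of \(\mu.\)

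For the lower bound, we perturb a fixed function where it is expected to
be sampled least. This is a standard device; see for example the detection
bounds of \citet{castro}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Fix \(w\in\{0,u\},\) and set \(a\coloneqq s+tw,\)
  \(b\coloneqq p(u-w)\in[0,1].\) Choose \(j\) with
  \(2^{j(2a+1-tb)}\asymp n,\) and an interval \(U\subseteq I\) of length
  \(\asymp2^{-jtb}.\) Let \(\mathcal M\) be the set of indices at level
  \(j\) with \(S_\mu\subseteq U,\) so
  \(\abs{\mathcal M}\asymp2^{j(1-tb)}.\) Let \(f_0\) have coefficient
  \(c2^{-i(s+w+\frac12)}\) at each image of an element of \(\mathcal M,\)
  where \(i\) is the level of that image, and let its other coefficients
  vanish. For \(\mu\in\mathcal M,\) set
  \[f_\mu\coloneqq f_0+c2^{-j(a+\frac12)}\psi_\mu.\]

  For each of these functions, \(\pi\) supplies parents, and
  \eqref{eq:holder} holds with constant \(c.\) At level \(i\le tj,\) there
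  are \(\lesssim1+2^i\abs U\lesssim2^{i(1-b)}\) non-zero coefficients, with
  \(\ell^p\) norm \(\lesssim c2^{-i(s+u+\frac12-\frac1p)}.\) As also
  \(a\ge r-\frac1p,\) the functions lie in \(\F_0\) for a small fixed
  \(c>0.\)

  Let \(\P_0,\P_\mu\) be the corresponding laws of the first \(n\)
  observations. By the chain rule for Kullback--Leibler divergence,
  \[\sum_{\mu\in\mathcal M}\KL(\P_0,\P_\mu)
    =\frac1{2\sigma^2}\E_0\sum_{l=1}^n\sum_{\mu\in\mathcal M}(f_\mu-f_0)(x_l)^2
    \lesssim n2^{-2ja}\asymp\abs{\mathcal M}.\]
  Some \(\mu\) therefore has \(\KL(\P_0,\P_\mu)\lesssim1,\) while
  \(\sup_I\abs{f_\mu-f_0}\gtrsim2^{-ja}.\) The error probabilities of any
  test between the two laws sum to at least
  \(\frac12\exp(-\KL(\P_0,\P_\mu))\) \citep[Lemma 2.6]{tsybakov}, so
  \(\tilde c_n\gtrsim2^{-ja}\asymp n^{-a/(2a+1-tb)}.\) This is
  \(n^{-\alpha(r')}\) for \(w=u,\) and \(n^{-\alpha(s')}\) for \(w=0.\)
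\end{proof}

Finally, we hide a large coefficient at an endpoint of \(I,\) using
coefficients outside \(I\) to push its parent down the ranking.

\begin{proof}[Proof of Proposition~\ref{prop:endpoint}]
  Choose \(j\) with \(Bn^{16/37}\le2^j<2Bn^{16/37},\) for a large constant
  \(B.\) Until \(B\) is fixed, implied constants will not depend on it, and
  \(n\) will be large in terms of it. Let
  \(\mu\coloneqq(j,2^{j-1}+L-1),\) so that
  \(S_\mu\setminus I=\{\frac12\},\) and let \(\mu'\coloneqq\pi(\mu).\)

  Give \(\mu\) and each of its images the coefficient \(ci2^{-5i/4},\) where
  \(i\) is its level. Give \(T\coloneqq\lfloor2^{j'/4}/j'\rfloor\) further
  indices at level \(j',\) supported in \([0,\frac12),\) the coefficient
  \(2\beta_{\mu'}.\) Let the other coefficients of \(g_n\) vanish. No
  non-zero coefficient has its interval \(S\) contained in \(I,\) and
  \(\pi\) supplies parents for the indices meeting \(I.\) As
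  \(2^i\sum_k\abs{\beta_{i,k}}\le c(i2^{-i/4}+2),\) we have \(g_n\in\F\) for
  a small fixed \(c>0.\)

  Work on \(E(n^{1/3}),\) which has probability tending to one. At all
  times in \([n^{1/3},n],\) zero coefficients are discarded, by
  \eqref{eq:kept}. The thresholds and errors are
  \(O(n^{-1/6}\log(n)),\) which is negligible beside
  \(\beta_{\mu'}\ge n^{-5/37},\) so \(\mu'\) has rank greater than \(T.\)

  Suppose \(\mu\) is kept at some time in this range, and let \(\tau\) be
  the first. Consider a stage \(m\) with \(n_{m-1}<\tau.\) If
  \(n_{m-1}\ge n^{1/3},\) then on \(S_\mu\) only the images of \(\mu\)
  contribute to \eqref{eq:target}, so there
  \[p_m\lesssim1+\frac{2^{j'}}{T\log(n)^2}+2^{j/16}\lesssim
    P\coloneqq\frac{2^{3j/16}}{\log(n)}.\]
  If instead \(n_{m-1}<n^{1/3},\) then \(p_m\lesssim n_m\lesssim n^{1/3}.\)
  In both cases, \(n_mp_m\lesssim nP\) on \(S_\mu.\)

  Throughout stage \(m\) some cell has resolution at most \(n_m,\) so a
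  cell \(Q\) is refined only when \(\nu(Q)\le n_mp_m(Q)/\lambda.\) Points
  not added by refinement lie on grids of resolution \(O(n).\) Hence
  \(2^{i_\tau(\mu)}\lesssim nP,\) and by \eqref{eq:kept},
  \[j^22^{-5j/2}\gtrsim e_\tau(\mu)^2\gtrsim\frac{\log(n)}{nP}
    =\frac{2^{-3j/16}\log(n)^2}{n}.\]
  This gives \(2^{37j/16}\lesssim n,\) which is false once \(B\) is fixed
  large enough.

  Thus \(\mu\) is discarded at time \(n,\) and
  \[\beta_\mu=\abs*{\int_I(\hat f_n-g_n)\psi_\mu}
    \lesssim2^{-j/2}\sup_I\abs{\hat f_n-g_n}.\]
  Since \(2^{j/2}\beta_\mu\asymp n^{-12/37}\log(n),\) the claim follows.
\end{proof}

\end{document}
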